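\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lg}{\mathcal{L}_\gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}

\title{Optimal conditioning and backward error of scaled block-tridiagonal linearizations of matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a regular matrix polynomial $P(\lambda)$ of odd degree $k$, Bueno, Dopico, Furtado and Medina proved that the block-tridiagonal linearization $\T_P(\lambda)$ increases eigenvalue condition numbers by a factor of at most $2k^3\rho$, where $\rho$ measures the spread of the norms of the coefficients. We construct block-diagonal scalings of this pencil, for odd and even $k$, that are Hermitian when $P(\lambda)$ is. Let $\alpha_1<\dots<\alpha_q$ be the tropical roots of $P(\lambda)$, so that $q\le k$ and $\sqrt{\alpha_q/\alpha_1}\le\rho$. A single scaled pencil amplifies the condition numbers of all simple nonzero eigenvalues, and the backward errors of all approximate eigenpairs, by $O(k\sqrt{\alpha_q/\alpha_1})$. With one pencil for each tropical root the factor is $O(k)$, whatever the norms of the coefficients. In this second case the backward error of the pencil must be below an explicit threshold, and we show that such a restriction is unavoidable. No assumption is made on the block structure of computed eigenvectors. We also prove matching lower bounds: for every prescribed list of coefficient norms and every $N$, the worst-case amplification achieved by $N$ of our pencils is within an absolute constant of the best that any $N$ linearizations can achieve.
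\end{abstract}

\section{Introduction}

This paper determines, up to an absolute constant, how much accuracy must be lost when a polynomial eigenvalue problem is replaced by linear ones. We first fix the terminology. Let
\begin{equation}\label{pol}
P(\lambda)=\sum_{i=0}^kA_i\lambda^i,\qquad A_i\in\mathbb C^{n\times n},\quad k\ge2,\quad A_0\ne0,\quad A_k\ne0,
\end{equation}
be \emph{regular}, that is, $\det P(\lambda)\not\equiv0$. A pencil $L(\lambda)=\lambda L_1-L_0$ is a \emph{linearization} of $P(\lambda)$ if unimodular row and column operations reduce it to $\diag(P(\lambda),I)$. It is \emph{strong} if it also has the infinite elementary divisors of $P(\lambda)$. A backward stable solver applied to $L(\lambda)$ gives an accurate solution of the problem for $P(\lambda)$ provided that two ratios are moderate. The first is the ratio $\kappa_L(\delta)/\kappa_P(\delta)$ of the condition numbers of an eigenvalue $\delta$. The second is the ratio $\eta_P(x,\delta)/\eta_L(z,\delta)$ of backward errors, where $x$ is recovered from a computed eigenvector $z$ of the pencil.

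These ratios were analyzed in \cite{HLT,HMT} for the companion forms and for the pencils in the space $\mathbb{DL}(P)$. For odd $k$, Bueno, Dopico, Furtado and Medina \cite{BDFM} studied the block-tridiagonal pencil $\T_P(\lambda)$ of \cite{AV}, which is Hermitian when $P(\lambda)$ is. With the normalization $\max_i\|A_i\|=1$, their main results \cite[Theorems 5.1 and 5.3]{BDFM} read
\begin{equation}\label{old}
\frac{\kappa_{\T_P}(\delta)}{\kappa_P(\delta)}\le2k^3\rho,\qquad
\frac{\eta_P(x,\delta)}{\eta_{\T_P}(z,\delta)}\le4k^{3/2}\rho\,\frac{\|z\|}{\|x\|},\qquad
\rho:=\frac{\max_i\|A_i\|}{\min\{\|A_0\|,\|A_k\|\}}.
\end{equation}
They bound $\|z\|/\|x\|$ for exact eigenvectors only, and they ask for a linearization with similar properties when $k$ is even. Fiedler pencils were later analyzed in \cite{DT}, and bounds proportional to $\rho$ were proved for all block Kronecker companion forms in \cite{P18}. Block-symmetric linearizations of even degree polynomials are studied in \cite{BPR}.

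The dependence on $\rho$ can be reduced by scaling \cite{Betcke}, in particular at the tropical roots $\alpha_1<\dots<\alpha_q$ of $P(\lambda)$ \cite{GS}. Zeng and Su \cite{ZS} used two linearizations to treat quadratics with arbitrary norms. The strongest result that we know for general $k$ is due to P\'erez \cite{P26}. He assigns $\max\{1,2q-2\}$ diagonally scaled companion pencils to annuli of the complex plane and bounds the backward error ratio by $O(k^{5/2})$, independently of $\rho$. His bound assumes that computed eigenvectors satisfy the same bound on $\|z\|/\|x\|$ as exact ones, a property that he leaves open even for $k=2$. His pencils do not preserve Hermitian structure.

We introduce a family of pencils $\Lg(\lambda)$, $\gamma>0$, obtained from $\T_P(\lambda)$ by block-diagonal scaling. They are defined for odd and even $k$ and are Hermitian when $P(\lambda)$ is. We prove the following.
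\begin{enumerate}
\item For $\gamma=\sqrt{\alpha_1\alpha_q}$, both ratios are $O(k\sqrt{\alpha_q/\alpha_1})$ for every $\delta\neq0$ and every $z\neq0$. Here $\sqrt{\alpha_q/\alpha_1}$ is at most $\rho$, and it can be exponentially smaller. This improves \eqref{old} and covers even degrees.
\item With the $q$ pencils $\mathcal L_{\alpha_1},\dots,\mathcal L_{\alpha_q}$, both ratios are $O(k)$. The only hypothesis is that $\eta_L(z,\delta)$ is below an explicit threshold, and no fixed number of linearizations can do without a hypothesis of this kind.
\item For all prescribed norms $\|A_0\|,\dots,\|A_k\|$ and every $N$, the best worst-case ratio attainable with $N$ arbitrary linearizations equals, up to an absolute constant, an explicit quantity $\Theta_N$. It is attained, up to that constant, by $N$ of the pencils $\Lg(\lambda)$.
\end{enumerate}
The use of different pencils on different annuli comes from \cite{GS,P26,ZS}. Our scalar weights are a variant of the Newton polygon weights with which Tisseur and Van Barel \cite{TVB} scale the companion pencil. The further ingredients are matrix weights built from the polar decompositions of the $A_i$, and an estimate that holds for arbitrary vectors $z$ instead of exact eigenvectors.

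Section~\ref{sec2} recalls the condition number and the backward error. Section~\ref{sec3} contains the auxiliary results on scalar weights, and Section~\ref{sec4} defines $\Lg(\lambda)$ and the recovery of eigenvectors. The main upper bounds are stated and proved in Section~\ref{sec5}. In Section~\ref{sec6} we compare $\Lg(\lambda)$ with arbitrary linearizations and with $\T_P(\lambda)$, for which we also sharpen \eqref{old}. Section~\ref{sec7} gives examples.

\section{Condition numbers and backward errors}\label{sec2}

All unlabeled norms are Euclidean or spectral, $\|x\|_B:=(x^*Bx)^{1/2}$, and $\le$ between Hermitian matrices is the Loewner order. We write
\[
a_i:=\|A_i\|,\qquad p(t):=\sum_{i=0}^ka_it^i .
\]
Let $\delta$ be a simple, finite, nonzero eigenvalue of $P(\lambda)$, with right and left eigenvectors $x$ and $y$. We use the condition number and the backward error of \cite{T}, in which each $A_i$ is perturbed relative to its own norm. By \cite[Theorems 1 and 5]{T}, they are
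\[
\kappa_P(\delta)=\frac{p(|\delta|)\,\|x\|\,\|y\|}{|\delta|\,|y^*P'(\delta)x|},\qquad
\eta_P(u,\lambda)=\frac{\|P(\lambda)u\|}{p(|\lambda|)\,\|u\|}\quad(u\ne0).
\]
Note that $\eta_P\le1$. For a pencil, $p(t)$ is replaced by $t\|L_1\|+\|L_0\|$. The two quantities are linked as follows.

\begin{lemma}\label{residue}
If $\delta$ is a simple, finite, nonzero eigenvalue of $P(\lambda)$, then
\[
\kappa_P(\delta)=\frac{p(|\delta|)}{|\delta|}\lim_{\lambda\to\delta}|\lambda-\delta|\,\|P(\lambda)^{-1}\|
=\lim_{\lambda\to\delta}\frac{|\lambda-\delta|}{|\delta|\min_{u\ne0}\eta_P(u,\lambda)} .
\]
The same holds for regular pencils.
\end{lemma}

\begin{proof}
The function $P(\lambda)^{-1}$ has a simple pole at $\delta$. Its residue $Z$ satisfies $P(\delta)Z=ZP(\delta)=0$, so it is a multiple of $xy^*$. The constant term in $y^*P(\lambda)P(\lambda)^{-1}=y^*$ gives $y^*P'(\delta)Z=y^*$. Hence $Z=xy^*/(y^*P'(\delta)x)$, and both formulas follow.
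\end{proof}

For $s,t>0$ and a finite set $\Gamma\subset(0,\infty)$, let
\[
\chi(s,t):=\max\{s/t,\,t/s\},\qquad\chi(t,\Gamma):=\min_{\gamma\in\Gamma}\chi(t,\gamma).
\]
We have $\chi(r,t)\le\chi(r,s)\chi(s,t)$. The word \emph{nearest} always refers to $\chi$. The next elementary fact is the source of our lower bounds.

\begin{lemma}\label{lowpencil}
If $\delta$ is a simple, finite, nonzero eigenvalue of a regular pencil $L(\lambda)=\lambda L_1-L_0$, then
\[
\kappa_L(\delta)\ge1+\chi(|\delta|,\gamma_L),\qquad\text{where }\gamma_L:=\|L_0\|/\|L_1\|.
\]
\end{lemma}

\begin{proof}
For unit right and left eigenvectors $z$ and $y$, we have $0<|\delta|\,|y^*L_1z|=|y^*L_0z|\le\min\{|\delta|\|L_1\|,\|L_0\|\}$.
\end{proof}

\section{Scalar weights and auxiliary results}\label{sec3}

Everything in this section depends only on $a_0,\dots,a_k$. The \emph{tropical roots} $\alpha_1<\dots<\alpha_q$ are the points $t>0$ at which $\max_ia_it^i$ is attained by at least two indices. We have $q\le k$ and
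\[
\alpha_1=\min_{i>0,\ a_i\ne0}(a_0/a_i)^{1/i}\ge1/\rho,\qquad\alpha_q=\max_{i<k}(a_i/a_k)^{1/(k-i)}\le\rho .
\]
For $0\le i\le k$, with the convention $w_{-1}=w_{k+1}=0$, define
\begin{equation}\label{weights}
w_i:=\inf_{s>0}\frac{p(s)}{s^i},\qquad\epsilon_i:=\sqrt{w_{i-1}w_{i+1}} .
\end{equation}
The infimum is the one that appears in Chernoff's bound. Our upper bounds will be expressed in terms of $\Omega$, and our lower bounds in terms of $\mu$, where
\[
\omega(t):=\sum_{i=0}^kw_it^i-\max_iw_it^i,\qquad\Omega(t):=\frac{\omega(t)}{p(t)},\qquad
\mu(t):=\min_{0\le l\le k}\frac1{p(t)}\sum_{i=0}^k|i-l|\,a_it^i .
\]
The minimum in $\mu(t)$ is attained at any \emph{median} $l$ at $t$. By this we mean an index such that $\sum_{i<l}a_it^i$ and $\sum_{i>l}a_it^i$ are both at most $p(t)/2$. At a tropical root no term $a_it^i$ exceeds $p(t)/2$, so
\begin{equation}\label{muroot}
\mu(\alpha_j)\ge1/2,\qquad 1\le j\le q.
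\end{equation}
Replacing $P(\lambda)$ by $P(\delta\lambda)$ multiplies $a_i$, $w_i$ and $\epsilon_i$ by $|\delta|^i$. It divides the tropical roots by $|\delta|$ and rescales the argument of $p,\omega,\Omega,\mu$. We can therefore assume $t=1$ when convenient.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] We have $w_0=a_0$, $w_k=a_k$, $a_i\le w_i$, $\epsilon_i\le w_i$ and $0<w_it^i\le p(t)$. In particular, the sequence $(w_i)$ is log-concave and $\Omega(t)\le k$.
\item[(b)] $\max_iw_it^i\ge p(t)/2$.
\item[(c)] $\alpha_1/4\le w_{i-1}/w_i\le4\alpha_q$ for $1\le i\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For every $s>0$ we have $p(s)s^{-i}\ge\max\{a_i,\min\{a_0,a_k\}\}$ and $w_{i-1}w_{i+1}\le(p(s)s^{-i})^2$. The values of $w_0$ and $w_k$ are obtained by letting $s\to0$ and $s\to\infty$.

(b) Let $t=1$ and let $l$ be a median. Then $p(s)s^{-l}$ is at least $\sum_{i\ge l}a_i$ if $s\ge1$, and at least $\sum_{i\le l}a_i$ if $s\le1$. Both sums are at least $p(1)/2$.

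(c) By (a), the ratios $w_{i-1}/w_i$ are nondecreasing. For $s=2\alpha_q$ we have $p(s)\le2a_ks^k$, so $w_{k-1}\le4\alpha_qw_k$. For $s=\alpha_1/2$ we have $p(s)\le2a_0$, so $w_1\le4w_0/\alpha_1$.
\end{proof}

For $t>0$, let $h\in\{0,\dots,k-1\}$ maximize $w_hw_{h+1}t^{2h}$, and let $c\in\{h,h+1\}$ maximize $w_ct^c$. We order the indices outwards from the pair $h,h+1$ by writing
\[
i\prec j\quad\text{if}\quad h<i<j\quad\text{or}\quad j<i\le h .
\]
Put $w_i^+:=w_{i+1}$ for $i>h$, and $w_i^+:=w_{i-1}$ for $i\le h$. Let $K$ be the symmetric matrix, indexed by $0,\dots,k$, with $K_{ii}=1$, with $K_{ij}=K_{ji}=(w_j/w_i^+)^{1/2}$ for $i\prec j$, and with zeros elsewhere.

\begin{lemma}\label{pivot}
Let $t=1$. Then $w_c=\max_iw_i$, and
\[
\sum_{j\succ i}a_j\le w_i^+\le\epsilon_i\quad(0\le i\le k),\qquad\|K\|\le5+8\Omega(1).
\]
\end{lemma}

\begin{proof}
The choice of $h$ gives $w_{h+2}\le w_h$ and $w_{h-1}\le w_{h+1}$. By log-concavity, $w_{i+1}\le w_{i-1}$ for all $i>h$, and $w_{i-1}\le w_{i+1}$ for all $i\le h$. Hence $w_c$ is maximal and $w_i^+\le\epsilon_i$. In the rest of the proof we treat the indices $i>h$. The other indices are symmetric.

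We claim that $\sum_{j\ge m}a_j\le w_m$ for $c<m\le k$. Taking $m=i+1$ then gives the first inequality. The claim is clear for $m=k$. For $m<k$, the infimum that defines $w_m$ is attained at some $s$, and $w_c\ge w_m=p(s)s^{-m}\ge w_cs^{c-m}$. Thus $s\ge1$, and $w_m\ge\sum_{j\ge m}a_js^{j-m}\ge\sum_{j\ge m}a_j$.

Let $r_d:=w_{c+d}/w_c$, with $r_d:=0$ if $c+d>k$. By log-concavity, $K_{ij}^2\le r_{j-i-1}$ for $h<i<j$, the sequence $(r_d)_{d\ge0}$ is nonincreasing, and $r_{2d}\le r_d^2$. Each row sum of $K$ is therefore at most
\[
1+2\sum_{d\ge0}\sqrt{r_d}\le1+4\sum_{d\ge0}r_d\le5+4\,\omega(1)/w_c\le5+8\Omega(1),
\]
where we used Lemma~\ref{basic}(b). Since $K$ is symmetric and nonnegative, this bounds $\|K\|$.
\end{proof}

The last lemma of this section compares $\Omega$ with the tropical roots and with $\mu$.

\begin{lemma}\label{Omega}
For every $t>0$,
\[
\text{\rm(a)}\quad\Omega(t)\le\frac{4k}{\chi(t,\{\alpha_1,\dots,\alpha_q\})},\qquad\qquad
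\text{\rm(b)}\quad\Omega(t)\le22\sup_{s>0}\frac{\mu(s)}{\chi(s,t)} .
\]
\end{lemma}

\begin{proof}
Let $t=1$. We use that $\omega(1)\le\sum_{i\ne l}w_i$ for every $l$.

(a) Let $\theta:=1/\chi(1,\{\alpha_1,\dots,\alpha_q\})$. One index $l$ maximizes $a_is^i$ for all $s\in[\theta,1/\theta]$, so $p(s)\le(k+1)a_ls^l$ on this interval. Taking $s=\theta$ for $i<l$ and $s=1/\theta$ for $i>l$ gives $w_i\le(k+1)a_l\theta^{|i-l|}$. Hence $(1-\theta)\Omega(1)\le2(k+1)\theta$. Since $\Omega(1)\le k$, we get $\Omega(1)\le(3k+2)\theta\le4k\theta$.

(b) Let $M$ be the supremum, let $l$ be a median at $1$, and let $i>l$. By continuity, there is $s\ge1$ such that $\sum_{j<i}a_js^j=p(s)/2$. Then $i$ is a median at $s$, so
\[
\sum_{j<i}(i-j)a_js^j\le\mu(s)p(s)\le Ms\,p(s).
\]
The numbers $2a_js^j/p(s)$, $j<i$, form a probability distribution under which $i-j$ has mean at most $2Ms$. Jensen's inequality gives
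\[
\frac2{p(s)}\sum_{j<i}a_js^je^{-(i-j)/(2Ms)}\ge e^{-1}.
\]
Moreover, $s^{-1}e^{-1/(2Ms)}\le(s+1/(2M))^{-1}\le r$, where $r:=2M/(1+2M)$. Therefore
\[
w_i\le p(s)s^{-i}\le2e\sum_{j<i}a_jr^{i-j}.
\]
Symmetrically, $w_i\le2e\sum_{j>i}a_jr^{j-i}$ for $i<l$. Since $\sum_{d\ge1}r^d=2M$, summing over $i\ne l$ gives $\omega(1)\le8eMp(1)\le22Mp(1)$.
\end{proof}

\section{Scaled block-tridiagonal pencils}\label{sec4}

We number block rows and block columns from $0$ to $k-1$. Let
\[
\T_P(\lambda):=\begin{bmatrix}
\lambda A_1+A_0&\lambda I\\
\lambda I&0&-I\\
&-I&\lambda A_3+A_2&\lambda I\\
&&\lambda I&0&\ddots\\
&&&\ddots&\ddots
\end{bmatrix},
\]
where the last diagonal block is $\lambda A_k+A_{k-1}$ if $k$ is odd, and $-A_k^{-1}$ if $k$ is even. This construction goes back to \cite{AV}. For odd $k$ it is the pencil of \cite{BDFM} with its blocks in reverse order, and it is a strong linearization of $P(\lambda)$ \cite[Theorem 3.1]{AV}. For even $k$, the inverse will disappear after scaling.

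Write $|A|:=(A^*A)^{1/2}$. Fix unitary matrices $Q_i$ such that $A_i=Q_i|A_i|=|A_i^*|^{1/2}Q_i|A_i|^{1/2}$, and choose $Q_i$ Hermitian if $A_i$ is Hermitian. Define
\[
B_i:=|A_i|+\epsilon_iI,\qquad\wt B_i:=|A_i^*|+\epsilon_iI .
\]
These matrices are positive definite for $0<i<k$, and they are at most $2w_iI$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{contr}
|y^*(\iota A_i+E)x|\le\|y\|_{\wt B_i}\|x\|_{B_i}\qquad\text{if }\iota\in\{0,1\}\text{ and }\|E\|\le\epsilon_i .
\end{equation}
Fix $\gamma>0$. For even $j$, let
\[
R_j:=(B_j+\gamma B_{j+1})^{-1/2},\qquad\wt R_j:=(\wt B_j+\gamma\wt B_{j+1})^{-1/2}.
\]
For odd $j$, let
\[
R_j:=\wt B_{j+1}^{1/2}\wt S_j,\qquad\wt R_j:=B_{j+1}^{1/2}S_j,\qquad
S_j:=\bigl(I+\gamma B_{j+1}^{1/2}B_j^{-1}B_{j+1}^{1/2}\bigr)^{-1/2},
\]
where $\wt S_j$ is defined like $S_j$, with $\wt B_j,\wt B_{j+1}$ in place of $B_j,B_{j+1}$. With $R:=\diag(R_j)$ and $\wt R:=\diag(\wt R_j)$, our pencil is
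\begin{equation}\label{Ldef}
\Lg(\lambda)=\lambda L_1-L_0:=\wt R^*\,\T_P(\lambda)\,R .
\end{equation}
For even $k$ we have $B_k=|A_k|$, so the last diagonal block of \eqref{Ldef} equals $-S_{k-1}Q_k^*\wt S_{k-1}$. We take this expression as the definition of that block. In this way $\Lg(\lambda)$ is defined also when $A_k$ is singular.

\begin{proposition}
The pencil $\Lg(\lambda)$ is a linearization of $P(\lambda)$, and it is Hermitian if $P(\lambda)$ is. It is a strong linearization if $k$ is odd or $A_k$ is nonsingular.
\end{proposition}

\begin{proof}
If $P(\lambda)$ is Hermitian, then $R=\wt R$, $S_j=\wt S_j$ and $Q_k=Q_k^*$, so $\Lg(\lambda)$ is Hermitian. For odd $k$, the matrices $R$ and $\wt R$ are nonsingular, so $\Lg(\lambda)$ is strictly equivalent to $\T_P(\lambda)$.

Let $k$ be even. Removing nonsingular factors turns $\Lg(\lambda)$ into $\T_P(\lambda)$ with its trailing $2\times2$ block replaced by
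\[
\begin{bmatrix}\lambda A_{k-1}+A_{k-2}&\lambda|A_k^*|^{1/2}\\ \lambda|A_k|^{1/2}&-Q_k^*\end{bmatrix}.
\]
Eliminating the block $-Q_k^*$ adds $\lambda^2A_k$ to the preceding diagonal block. A trailing block of the form $\left[\begin{smallmatrix}0&-I\\-I&H(\lambda)\end{smallmatrix}\right]$ is unimodular, and eliminating it adds $\lambda^2H(\lambda)$ to the preceding diagonal block. Repeating this step produces $P(\lambda)$ by Horner's rule. If $A_k$ is nonsingular, then $\det\Lg(\lambda)$ has degree $kn$, so neither $\Lg(\lambda)$ nor $P(\lambda)$ has infinite elementary divisors.
\end{proof}

We next describe the recovery of eigenvectors. Let $\delta\ne0$, let $t=|\delta|$, and let $h,c$ be the indices associated with $t$ in Section~\ref{sec3}. Given $z\in\mathbb C^{kn}$, put $f:=\Lg(\delta)z$, and split $z$ and $f$ into blocks $z_j,f_j\in\mathbb C^n$. The \emph{vector recovered from $(z,\delta)$} is
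\begin{equation}\label{recover}
x:=x_0-\delta^{-c}\bigl(A_c+\tfrac52\omega(t)t^{-c}Q_c\bigr)^{-1}P(\delta)x_0,
\end{equation}
where
\begin{equation}\label{x0}
x_0:=\begin{cases}R_hz_h,&h\text{ even},\\ \delta R_{h-1}z_{h-1}-\gamma B_h^{-1}\wt R_hf_h,&h\text{ odd}.\end{cases}
\end{equation}
Thus $x$ is a block of $Rz$, up to a scalar factor and to corrections that vanish for exact eigenvectors. Forming $\Lg(\lambda)$ takes $O(kn^3)$ operations. Once the singular value decompositions of the $A_i$ are stored, each recovery takes $O(kn^2)$ operations.

\begin{remark}\label{cont}
In proving non-strict inequalities, we may assume that $A_0$ and $A_k$ are nonsingular. Indeed, replace their zero singular values by a small $\varepsilon>0$. This changes neither the $a_i$ nor the $Q_i$, and $\Lg(\lambda)$, $x_0$ and $x$ converge to their original values as $\varepsilon\to0$.
\end{remark}

Put $g_i:=1$ for even $i$, and $g_i:=\gamma$ for odd $i$. When all the $B_i$ are nonsingular,
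\begin{equation}\label{RR}
(R_jR_j^*)^{-1}=\begin{cases}g_jB_j+g_{j+1}B_{j+1},&j\text{ even},\\ g_j\wt B_j^{-1}+g_{j+1}\wt B_{j+1}^{-1},&j\text{ odd}.\end{cases}
\end{equation}
The same formula holds for $\wt R_j$, with the roles of $B_i$ and $\wt B_i$ interchanged.

The next lemma allows us to normalize either $\delta$ or $\gamma$ to $1$.

\begin{lemma}\label{scal}
Let $t=|\delta|>0$. Let $\check{\mathcal L}(\lambda)$ be the pencil \eqref{Ldef} for the polynomial $\check P(\lambda):=P(\delta\lambda)$, the polar factors $(\delta/t)^iQ_i$ and the parameter $\gamma/t$. Then $\check{\mathcal L}(\lambda)=U\Lg(\delta\lambda)U$ for a unitary diagonal matrix $U$. The vector recovered from $(U^{-1}z,1)$ for $\check P(\lambda)$ is $\delta^{-\lceil h/2\rceil}$ times the vector recovered from $(z,\delta)$ for $P(\lambda)$.
\end{lemma}

\begin{proof}
Let $D$ be block diagonal, with blocks $D_{2r}=\delta^rI$ and $D_{2r-1}=\delta^{-r}I$. Then $\T_{\check P}(\lambda)=D\T_P(\delta\lambda)D$. Passing to $\check P$ multiplies $B_i$ and $\wt B_i$ by $t^i$. It leaves $S_j$ and $\wt S_j$ unchanged, and it multiplies $R$ and $\wt R$ by $|D|^{-1}$. Take $U:=D|D|^{-1}$. The last assertion follows by substitution in \eqref{recover} and \eqref{x0}.
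\end{proof}

From now on, $\tau:=(1+\sqrt5)/2$, which is the norm of $\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$.

\begin{lemma}\label{norms}
We have $\|L_0\|\le\tau$ and $\gamma\|L_1\|\le\tau$. Moreover,
\[
\frac{\sigma_{\min}(A_k)}{a_k}\le20\,\chi(\alpha_q,\gamma)\,\gamma\,\sigma_{\min}(L_1),\qquad
\frac{\sigma_{\min}(A_0)}{a_0}\le20\,\chi(\alpha_1,\gamma)\,\sigma_{\min}(L_0).
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma=1$ and that $A_0,A_k$ are nonsingular. Write $\T_P(\lambda)=\lambda T_1-T_0$ and fix $m\in\{0,1\}$. For each $j$, let $i$ be the element of $\{j,j+1\}$ with the parity of $m$, and set
\[
(N_j,\wt N_j):=(B_i^{-1/2},\wt B_i^{-1/2})\quad(j\text{ even}),\qquad
(N_j,\wt N_j):=(\wt B_i^{1/2},B_i^{1/2})\quad(j\text{ odd}).
\]
Let $M:=\wt NT_mN$, where $N=\diag(N_j)$ and $\wt N=\diag(\wt N_j)$. Up to signs and permutations, $M$ is a direct sum of blocks $\left[\begin{smallmatrix}X&I\\I&0\end{smallmatrix}\right]$ and of some of the unitary matrices $Q_0,Q_k,Q_k^*$. Here $X=\wt B_i^{-1/2}A_iB_i^{-1/2}$ is a contraction by \eqref{contr}. Hence $\|M\|\le\tau$ and $\|M^{-1}\|\le\tau$. We have
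\[
L_m=(\wt N^{-1}\wt R)^*M(N^{-1}R),
\]
and the outer factors are contractions by \eqref{RR}. This gives $\|L_m\|\le\tau$.

Let $m=1$ and $\nu:=4\chi(\alpha_q,1)\,a_k/\sigma_{\min}(A_k)$. By Lemma~\ref{basic}(c), $\epsilon_{j+1}\ge w_j/\nu$ for $j+1<k$, and $\sigma_{\min}(A_k)\ge w_{k-1}/\nu$. Thus $B_j\le2w_jI\le2\nu B_{j+1}$ for all $j<k$, and likewise for the $\wt B_j$. By \eqref{RR}, the inverses of the outer factors have norm at most $\sqrt{3\nu}$. Hence $\|L_1^{-1}\|\le3\tau\nu$, and $12\tau\le20$ gives the bound for $A_k$.

For $m=0$, take $\nu:=4\chi(\alpha_1,1)\,a_0/\sigma_{\min}(A_0)$. The same argument applies with the inequalities $B_{j+1}\le2\nu B_j$.
\end{proof}

\section{Conditioning and backward error of $\Lg(\lambda)$}\label{sec5}

We now state the main upper bounds. They involve the function
\[
\Phi_\gamma(t):=\Omega(t)\bigl(1+\chi(t,\gamma)\bigr).
\]

\begin{theorem}\label{cond}
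Let $P(\lambda)$ be a regular matrix polynomial as in \eqref{pol}, and let $\gamma>0$. For every simple, finite, nonzero eigenvalue $\delta$ of $P(\lambda)$,
\[
\frac{\kappa_{\Lg}(\delta)}{\kappa_P(\delta)}\le17\,\Phi_\gamma(|\delta|).
\]
\end{theorem}

\begin{theorem}\label{back}
Let $P(\lambda)$ be a regular matrix polynomial as in \eqref{pol}, and let $\gamma>0$. Let $z\ne0$ and $\delta\ne0$ be arbitrary, put $t=|\delta|$, and let $x$ be the vector recovered from $(z,\delta)$.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{small}
80\,(1+\Omega(t))\,(1+\chi(t,\gamma))\,\eta_{\Lg}(z,\delta)\le1,
\end{equation}
then $x\ne0$ and $\eta_P(x,\delta)\le33\,\Phi_\gamma(t)\,\eta_{\Lg}(z,\delta)$.
\item[(b)] Let $\bar t$ be the point of $[\alpha_1,\alpha_q]$ nearest to $t$. If \eqref{small} holds, let $\hat x:=x$. Otherwise, let $\hat x$ be a right singular vector for the smallest singular value of $A_k$ if $t\ge\alpha_q$, and of $A_0$ if $t<\alpha_q$. Then, with an absolute constant $C$,
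\[
\eta_P(\hat x,\delta)\le C\bigl(\Phi_\gamma(t)+\chi(\bar t,\gamma)\bigr)\,\eta_{\Lg}(z,\delta).
\]
\end{itemize}
\end{theorem}

The proof gives $C=11000$; we have not tried to optimize the constants. For left eigenpairs, apply the theorem to $\sum_iA_i^*\lambda^i$, whose pencil is $\lambda L_1^*-L_0^*$.

Let $\alpha$ be a tropical root nearest to $t$. By Lemma~\ref{Omega}(a),
\begin{equation}\label{Phitrop}
\Phi_\gamma(t)\le\frac{8k\,\chi(t,\gamma)}{\chi(t,\alpha)}\le8k\,\chi(\alpha,\gamma).
\end{equation}
The two theorems therefore have the following consequence.

\begin{corollary}\label{cor}
With the notation of Theorems~\ref{cond} and~\ref{back}, the following hold.
\begin{itemize}
\item[(a)] (One pencil.) Let $\gamma=\sqrt{\alpha_1\alpha_q}$. Then, with no further hypothesis,
\[
\frac{\kappa_{\Lg}(\delta)}{\kappa_P(\delta)}\le136\,k\sqrt{\frac{\alpha_q}{\alpha_1}}\le136\,k\rho,\qquad
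\eta_P(\hat x,\delta)\le9Ck\sqrt{\frac{\alpha_q}{\alpha_1}}\;\eta_{\Lg}(z,\delta).
\]
\item[(b)] ($q$ pencils.) Let $\gamma$ be a tropical root nearest to $t=|\delta|$. Then
\[
\frac{\kappa_{\Lg}(\delta)}{\kappa_P(\delta)}\le136\,k,\qquad\eta_P(x,\delta)\le264\,k\;\eta_{\Lg}(z,\delta),
\]
the second inequality being valid whenever $\eta_{\Lg}(z,\delta)\le(640k+160\chi(t,\gamma))^{-1}$. If $t\le\alpha_1$ or $t\ge\alpha_q$, then $\eta_P(\hat x,\delta)\le9Ck\,\eta_{\Lg}(z,\delta)$ for every $z\ne0$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (a) improves both inequalities in \eqref{old}, apart from the constants, and it contains no factor $\|z\|/\|x\|$. It also provides, for even $k$, a single Hermitian linearization that is suitable for eigenvalues of every modulus, as asked for in \cite[Section 8]{BDFM}. Unlike $\T_P(\lambda)$ for odd $k$, this pencil cannot be formed without arithmetic, and for even $k$ we claim that it is strong only when $A_k$ is nonsingular.

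Compared with \cite{P26}, part (b) lowers the order of the bound from $k^{5/2}$ to $k$, and the number of pencils from $2q-2$ to $q$ when $q\geq2$. It preserves Hermitian structure, and it replaces the assumption on $\|z\|/\|x\|$ by a condition that follows from the backward stability of the pencil solver. Indeed, for $\alpha_j\le t\le\alpha_{j+1}$ we have $\chi(t,\gamma)\le\sqrt{\alpha_{j+1}/\alpha_j}$. A backward error $u\le1/(1280k)$ thus meets the condition unless $\alpha_{j+1}/\alpha_j>(320u)^{-2}$.
\end{remark}

\subsection{Estimates for arbitrary vectors}

By Lemma~\ref{scal}, it is enough to work at $\delta=1$. In this subsection we write
\[
\omega=\omega(1),\quad\Omega=\Omega(1),\quad G:=\max\{1,\gamma\},\quad B:=\sum_{i=0}^kg_iB_i,\quad\wt B:=\sum_{i=0}^kg_i\wt B_i .
\]
The vector $z$ is arbitrary, $f=\Lg(1)z$, and $x$ and $x_0$ are given by \eqref{recover} and \eqref{x0}.

\begin{lemma}\label{core}
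We have
\[
\|P(1)x_0\|_{\wt B^{-1}}\le\sqrt2\,\|f\|,\qquad\|z\|\le\sqrt2\,\|x_0\|_B+3(5+8\Omega)\,G\,\|f\| .
\]
\end{lemma}

\begin{proof}
By Remark~\ref{cont}, we assume that $A_0$ and $A_k$ are nonsingular.

\emph{Step 1: the equations.} We attach four vectors $u_i,v_i,\phi_i,\psi_i$ to each index $i=0,\dots,k$. For $0\le j\le k-1$ and $i\in\{j,j+1\}$, set
\[
\begin{aligned}
u_i&:=R_jz_j,&\phi_i&:=g_i\wt B_i\wt R_jf_j&&\text{if $j$ is even},\\
v_i&:=R_jz_j,&\psi_i&:=g_iB_i^{-1}\wt R_jf_j&&\text{if $j$ is odd}.
\end{aligned}
\]
The remaining vectors are $v_0=\psi_0:=0$, together with $v_k=\psi_k:=0$ if $k$ is odd, and $u_k:=A_k^{-1}v_k$, $\phi_k:=0$ if $k$ is even. By \eqref{RR},
\begin{equation}\label{zf}
\|z\|^2\le\sum_ig_i\bigl(\|u_i\|_{B_i}^2+\|v_i\|_{\wt B_i^{-1}}^2\bigr),\qquad
\|f\|^2=\sum_ig_i^{-1}\bigl(\|\phi_i\|_{\wt B_i^{-1}}^2+\|\psi_i\|_{B_i}^2\bigr).
\end{equation}
Put $d_i:=\|\phi_i\|_{\wt B_i^{-1}}+\|\psi_i\|_{B_i}$ and $d:=(d_i)_i$. Then $\sum_ig_i^{-1}d_i^2\le2\|f\|^2$, and so $\|d\|^2\le2G\|f\|^2$.

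The $j$th block of $\T_P(1)Rz$ is $(\wt R_j\wt R_j^*)^{-1}\wt R_jf_j$. By \eqref{RR}, this equals $\phi_j+\phi_{j+1}$ for even $j$, and $\psi_j+\psi_{j+1}$ for odd $j$. Hence
\begin{equation}\label{rows}
\begin{aligned}
u_j&=u_{j+1},&v_j-v_{j+1}&=(A_ju_j-\phi_j)+(A_{j+1}u_{j+1}-\phi_{j+1})&&(j\text{ even}),\\
v_j&=v_{j+1},&u_j-u_{j+1}&=\psi_j+\psi_{j+1}&&(j\text{ odd}).
\end{aligned}
\end{equation}
Also, $x_0=u_h$ if $h$ is even, and $x_0=u_h-\psi_h$ if $h$ is odd.

\emph{Step 2: solving the equations.} For $i\le h$, change the signs of $v_i$ and $\psi_i$. This does not affect \eqref{zf}. Let $\iota_i:=1$ if $i>h$ is even or $i\le h$ is odd, and $\iota_i:=0$ otherwise. We sum the equations \eqref{rows} for $u$ outwards from $h$, and those for $v$ inwards from the two ends. With the new signs, this gives
\[
u_i=\xi_i-\iota_i\psi_i,\qquad\text{where }\ \xi_i:=x_0-\sum_{j\prec i}\psi_j,
\]
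and
\[
v_i=\iota_i(A_iu_i-\phi_i)+\sum_{j\succ i}(A_ju_j-\phi_j),\qquad\sum_{i=0}^k(A_iu_i-\phi_i)=0 .
\]
Define
\[
E_i:=\iota_iA_i+\sum_{j\succ i}A_j,\qquad r_i:=\phi_i+E_i\psi_i .
\]
Substituting the formula for the $u_j$ and collecting the coefficient of each $\psi_l$, we obtain
\begin{equation}\label{solved}
P(1)x_0=\sum_{l=0}^kr_l,\qquad v_i=E_i\xi_i-(\iota_i\phi_i+E_i\psi_i)-\sum_{l\succ i}r_l .
\end{equation}

\emph{Step 3: the estimates.} By Lemma~\ref{pivot} and \eqref{contr}, $\|E_iy\|_{\wt B_i^{-1}}\le\|y\|_{B_i}$ for every $y$. In particular, $\|r_i\|_{\wt B_i^{-1}}\le d_i$. The first identity in \eqref{solved} then gives, for every $y$,
\[
|y^*P(1)x_0|\le\sum_l\|y\|_{\wt B_l}d_l\le\|y\|_{\wt B}\Bigl(\sum_lg_l^{-1}d_l^2\Bigr)^{1/2}\le\sqrt2\,\|y\|_{\wt B}\|f\| .
\]
This proves the first inequality.

If $i\prec l$, then Lemma~\ref{pivot} gives $B_l\le2w_lI=2K_{il}^2w_i^+I\le2K_{il}^2B_i$. In the same way $\wt B_l\le2K_{il}^2\wt B_i$, that is, $\wt B_i^{-1}\le2K_{il}^2\wt B_l^{-1}$. Consequently,
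\[
\|\xi_i\|_{B_i}\le\|x_0\|_{B_i}+\sqrt2\sum_{j\prec i}K_{ij}d_j,\qquad
\Bigl\|\sum_{l\succ i}r_l\Bigr\|_{\wt B_i^{-1}}\le\sqrt2\sum_{l\succ i}K_{il}d_l .
\]
By the formula for $u_i$ and by \eqref{solved}, both $\|u_i\|_{B_i}$ and $\|v_i\|_{\wt B_i^{-1}}$ are at most $\|x_0\|_{B_i}+\sqrt2(Kd)_i$. Now \eqref{zf} and the triangle inequality give
\[
\|z\|\le\sqrt2\,\|x_0\|_B+2\sqrt G\,\|K\|\,\|d\|\le\sqrt2\,\|x_0\|_B+2\sqrt2\,G\,\|K\|\,\|f\| .
\]
The bound for $\|K\|$ in Lemma~\ref{pivot} completes the proof.
\end{proof}

The correction in \eqref{recover} removes the largest term of $B$ and $\wt B$ from these estimates.

\begin{proposition}\label{key}
We have
\[
\|P(1)x\|\le\sqrt{10G\omega}\,\|f\|,\qquad\|z\|\le\sqrt{10G\omega}\,\|x\|+24(1+\Omega)\,G\,\|f\| .
\]
\end{proposition}

\begin{proof}
Let $H:=|A_c|+\frac52\omega I$ and $\wt H:=|A_c^*|+\frac52\omega I$. We have $\sum_{i\ne c}a_i\le\omega$ and $\sum_{i\ne c}\epsilon_i\le\omega$. Also, $\epsilon_c\le(w_{c-1}+w_{c+1})/2\le\omega/2$. Hence $B\le GH$ and $\wt B\le G\wt H$.

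Let $W:=A_c+\frac52\omega Q_c=\wt H^{1/2}Q_cH^{1/2}$ and $V:=W-P(1)$. Then $\|Wy\|_{\wt H^{-1}}=\|y\|_H$ for all $y$, and $\|V\|\le\frac72\omega$. From $x=x_0-W^{-1}P(1)x_0$ we get
\[
P(1)x=V(x_0-x),\qquad Wx=Vx_0 .
\]
Put $F:=\sqrt{2G}\,\|f\|$. By Lemma~\ref{core},
\[
\sqrt{5\omega/2}\;\|x_0-x\|\le\|x_0-x\|_H=\|P(1)x_0\|_{\wt H^{-1}}\le F .
\]
Since $(7/2)^2/(5/2)=4.9$, it follows that $\|P(1)x\|\le\sqrt{4.9\,\omega}\,F$. This gives the first inequality. Next,
\[
\|x\|_H=\|Vx_0\|_{\wt H^{-1}}\le\sqrt{4.9\,\omega}\,\|x_0\|\le\sqrt{4.9\,\omega}\,\|x\|+1.4F .
\]
Therefore
\[
\sqrt2\,\|x_0\|_B\le\sqrt{2G}\,(\|x\|_H+F)\le\sqrt{10G\omega}\,\|x\|+4.8\,G\|f\| .
\]
Inserting this in the second inequality of Lemma~\ref{core} finishes the proof.
\end{proof}

For general $\delta$, with $t=|\delta|$, Lemma~\ref{scal} shows that Proposition~\ref{key} holds with $P(\delta)$, $f=\Lg(\delta)z$, $\omega(t)$, $\Omega(t)$ and $G=\max\{1,\gamma/t\}$, after $x$ is multiplied by a nonzero scalar. By Lemma~\ref{norms},
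\begin{equation}\label{Gchi}
G\,(t\|L_1\|+\|L_0\|)\le\tau G\,(1+t/\gamma)=\tau\,(1+\chi(t,\gamma)).
\end{equation}

\subsection{Proof of Theorem~\ref{cond}}

Let $\lambda\ne0$ not be an eigenvalue, and evaluate $G$, $\omega$ and $\Omega$ at $|\lambda|$. Combining the two inequalities of Proposition~\ref{key} with $\|x\|\le\|P(\lambda)^{-1}\|\,\|P(\lambda)x\|$ gives
\[
\|\Lg(\lambda)^{-1}\|\le10\,G\omega\,\|P(\lambda)^{-1}\|+24(1+\Omega)G .
\]
Multiply by $|\lambda-\delta|$ and let $\lambda\to\delta$. The functions $G$, $\omega$ and $\Omega$ are continuous. By Lemma~\ref{residue} and \eqref{Gchi}, with $t=|\delta|$,
\[
\frac{\kappa_{\Lg}(\delta)}{\kappa_P(\delta)}\le\frac{10\,G\,\omega(t)\,(t\|L_1\|+\|L_0\|)}{p(t)}\le10\tau\,\Phi_\gamma(t)\le17\,\Phi_\gamma(t).\qquad\square
\]

\subsection{Proof of Theorem~\ref{back}}

Let $\|z\|=1$. We abbreviate $\eta=\eta_{\Lg}(z,\delta)$, $\chi=\chi(t,\gamma)$, $\bar\chi=\chi(\bar t,\gamma)$, $\Omega=\Omega(t)$ and $\Phi=\Phi_\gamma(t)$.

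(a) By \eqref{Gchi}, $G\|f\|\le\tau(1+\chi)\eta$. Under \eqref{small} this gives $24(1+\Omega)G\|f\|\le24\tau/80<1/2$. By Proposition~\ref{key}, $\sqrt{10G\omega(t)}\,\|x\|\ge1/2$. Hence $x\ne0$, and
\[
\eta_P(x,\delta)\le\frac{20\,G\,\omega(t)\,\|f\|}{p(t)}\le20\tau\,\Phi\,\eta\le33\,\Phi\,\eta .
\]

(b) By (a), we may assume that \eqref{small} fails. If $\Omega\ge1$ or $\chi\le\bar\chi$, then $(1+\Omega)(1+\chi)\le2(\Phi+\bar\chi)$. In this case $\eta_P(\hat x,\delta)\le1<160(\Phi+\bar\chi)\eta$.

It remains to consider $\Omega<1$ and $\chi>\bar\chi$. Then
\begin{equation}\label{large}
1<160\,(1+\chi)\,\eta,
\end{equation}
and either $t>\max\{\alpha_q,\gamma\}$ or $t<\min\{\alpha_1,\gamma\}$.

In the first case, $\chi=t/\gamma$ and $\bar t=\alpha_q$. By Lemma~\ref{norms} and \eqref{large},
\[
t\|L_1z\|\le\|f\|+\|L_0\|\le\tau(1+\chi)\eta+\tau\le322\,\tau\chi\eta .
\]
Thus $\gamma\,\sigma_{\min}(L_1)\le322\,\tau\eta$, and Lemma~\ref{norms} gives $\sigma_{\min}(A_k)/a_k\le11000\,\bar\chi\eta$. Since $a_kt^k$ is the largest term of $p(t)$, we have $\sum_{i<k}a_it^i\le\sum_{i\ne c}a_it^i\le\omega(t)$. Using \eqref{large} once more, we conclude that
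\[
\eta_P(\hat x,\delta)\le\frac{\sigma_{\min}(A_k)}{a_k}+\Omega\le11000\,\bar\chi\eta+160\,\Phi\eta .
\]
In the second case, $\chi=\gamma/t$ and $\bar t=\alpha_1$. Now
\[
\|L_0z\|\le\|f\|+t\|L_1\|\le\frac{\tau}{\chi}\bigl((1+\chi)\eta+1\bigr)\le322\,\tau\eta,
\]
and the same argument applies with $A_0$ in place of $A_k$.\hfill$\square$

\section{Conditioning and backward error of other linearizations}\label{sec6}

\subsection{Arbitrary linearizations}

We show that no choice of linearizations improves on the pencils $\Lg(\lambda)$ by more than an absolute constant in the worst case. For a nonempty finite set $\Gamma\subset(0,\infty)$ and an integer $N\ge1$, let
\[
\Theta(\Gamma):=\sup_{t>0}\mu(t)\bigl(1+\chi(t,\Gamma)\bigr),\qquad\Theta_N:=\inf_{|\Gamma|\le N}\Theta(\Gamma).
\]
These quantities depend only on the norms $a_0,\dots,a_k$.

\begin{theorem}\label{minimax}
Fix $N\ge1$ and nonnegative numbers $a_0,\dots,a_k$ with $a_0a_k>0$.
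\begin{itemize}
\item[(a)] Let $P(\lambda)$ be regular with $\|A_i\|=a_i$, and let $\gamma$ be an element of $\Gamma$ nearest to $|\delta|$. In the settings of Theorem~\ref{cond} and Theorem~\ref{back}(a), respectively,
\[
\kappa_{\Lg}(\delta)\le374\,\Theta(\Gamma)\,\kappa_P(\delta),\qquad\eta_P(x,\delta)\le726\,\Theta(\Gamma)\,\eta_{\Lg}(z,\delta).
\]
If $\Gamma=\{\gamma\}$, then $\eta_P(\hat x,\delta)\le24\,C\,\Theta(\Gamma)\,\eta_{\Lg}(z,\delta)$ for all $z\ne0$ and $\delta\ne0$.
\item[(b)] For every $\vartheta<\Theta_N$ there is a regular real diagonal $P(\lambda)$ with $\|A_i\|=a_i$ that has the following property. Given any $N$ linearizations $L^{(1)},\dots,L^{(N)}$ of $P(\lambda)$, there is a simple eigenvalue $\delta>0$ such that, for all $j$,
\[
\lim_{\lambda\to\delta}\frac{\min_{x\ne0}\eta_P(x,\lambda)}{\min_{z\ne0}\eta_{L^{(j)}}(z,\lambda)}=\frac{\kappa_{L^{(j)}}(\delta)}{\kappa_P(\delta)}>\vartheta .
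\]
\end{itemize}
\end{theorem}

Part (b) applies to every rule for recovering eigenvectors, and it already applies to pairs with arbitrarily small backward error.

\begin{proof}
(a) We have $1+\chi(t,\Gamma)\le\chi(s,t)(1+\chi(s,\Gamma))$. By Lemma~\ref{Omega}(b), $\Phi_\gamma(|\delta|)\le22\,\Theta(\Gamma)$. Now apply Theorems~\ref{cond} and~\ref{back}. If $\Gamma=\{\gamma\}$, then \eqref{muroot} gives in addition
\[
\chi(\bar t,\gamma)\le\max\{\chi(\alpha_1,\gamma),\chi(\alpha_q,\gamma)\}\le2\,\Theta(\Gamma).
\]

(b) We first reduce to finitely many values of $t$. Regard $\Gamma$ as a point of the compact space $[0,\infty]^N$, with $\chi(t,0)=\chi(t,\infty)=\infty$. For each $t>0$, the set
\[
O_t:=\{\Gamma:\mu(t)(1+\chi(t,\Gamma))>\vartheta\}
\]
is open. These sets cover $[0,\infty]^N$, because $\vartheta<\Theta_N$ and because replacing an entry $0$ or $\infty$ by $1$ does not increase $\chi(t,\Gamma)$. Choose distinct $t_1,\dots,t_m$ such that $O_{t_1},\dots,O_{t_m}$ cover.

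For $t>0$, let $l$ be a median at $t$, and define
\[
\pi_t(\lambda):=\sum_{i>l}a_i\lambda^i+b\lambda^l-\sum_{i<l}a_i\lambda^i,
\]
where $b\in\mathbb R$ is chosen so that $\pi_t(t)=0$. Since $l$ is a median, $|b|\le a_l$. The function $\pi_t(s)s^{-l}$ is strictly increasing for $s>0$, so $t$ is the only positive root of $\pi_t$. Moreover,
\[
t\,\pi_t'(t)=\sum_i|i-l|\,a_it^i=\mu(t)p(t)>0 .
\]
Let $P(\lambda):=\diag(p(\lambda),\pi_{t_1}(\lambda),\dots,\pi_{t_m}(\lambda))$. Then $\|A_i\|=a_i$, each $t_r$ is a simple eigenvalue, and $\kappa_P(t_r)=1/\mu(t_r)$.

Given the linearizations, let $\Gamma:=(\gamma_{L^{(1)}},\dots,\gamma_{L^{(N)}})$. Choose $r$ with $\Gamma\in O_{t_r}$, and put $\delta:=t_r$. By Lemma~\ref{lowpencil}, for every $j$,
\[
\frac{\kappa_{L^{(j)}}(\delta)}{\kappa_P(\delta)}\ge\mu(\delta)\bigl(1+\chi(\delta,\Gamma)\bigr)>\vartheta .
\]
The equality with the limit follows from Lemma~\ref{residue}.
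\end{proof}

\begin{remark}
By \eqref{muroot}, $\Theta_1\ge\frac12\sqrt{\alpha_q/\alpha_1}$ for every choice of norms. If $N<q$, then two tropical roots share a nearest element of $\Gamma$, so $\Theta_N\ge\frac12\min_j\sqrt{\alpha_{j+1}/\alpha_j}$. Thus the factor $\sqrt{\alpha_q/\alpha_1}$ in Corollary~\ref{cor}(a) is necessary. Also, the number $q$ of pencils in Corollary~\ref{cor}(b) cannot be reduced if the bound is to depend only on $k$.
\end{remark}

\subsection{The pencil $\T_P(\lambda)$ and its diagonal scalings}

In this subsection $k=2m+1$ is odd. For the conditioning of a single pencil, the matrix weights can then be replaced by scalars. This preserves sparsity and requires only the norms $a_i$.

\begin{proposition}\label{diagprop}
Let $k$ be odd and $\gamma=\sqrt{\alpha_1\alpha_q}$. Let $\mathcal D(\lambda)$ be the pencil \eqref{Ldef} formed with $B_i=\wt B_i=2w_iI$, so that $R=\wt R$ is a positive diagonal matrix. For every simple, finite, nonzero eigenvalue $\delta$,
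\[
\frac{\kappa_{\mathcal D}(\delta)}{\kappa_P(\delta)}\le63\,k\sqrt{\frac{\alpha_q}{\alpha_1}}\le63\,k\rho .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{scal} holds for these weights. For odd $k$, the proofs of Lemma~\ref{core} and of the bounds $\|L_0\|,\gamma\|L_1\|\le\tau$ use only \eqref{contr} and $\epsilon_iI\le B_i,\wt B_i\le2w_iI$, so these results hold too. Let $t=|\lambda|>0$ and
\[
b(t):=\sum_{i\text{ even}}w_it^i+\frac\gamma t\sum_{i\text{ odd}}w_it^i .
\]
After the normalization of Lemma~\ref{scal}, $B=\wt B=2b(t)I$. Lemma~\ref{core} therefore gives
\[
\|\mathcal D(\lambda)^{-1}\|\le4b(t)\|P(\lambda)^{-1}\|+3(5+8\Omega(t))G .
\]
As in the proof of Theorem~\ref{cond}, the ratio of condition numbers is at most $4\tau(1+t/\gamma)b(t)/p(t)$, with $t=|\delta|$.

The indices $i\ne c$ contribute at most $\Phi_\gamma(t)$ to $(1+t/\gamma)b(t)/p(t)$. If $c$ is odd, it contributes at most $1+\gamma/t$. In this case $c\ge1$, so $t\ge w_{c-1}/w_c\ge\alpha_1/4$. If $c$ is even, it contributes at most $1+t/\gamma$. In this case $c<k$, so $t\le w_c/w_{c+1}\le4\alpha_q$. By \eqref{Phitrop}, the ratio is at most $4\tau(8k+5)\sqrt{\alpha_q/\alpha_1}$. Finally, $4\tau(8k+5)\le63k$ for $k\ge3$.
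\end{proof}

For the unscaled pencil, the next result improves the first bound in \eqref{old} for every odd $k\ge3$. It also shows that some scaling is needed to reach the order $k$.

\begin{proposition}\label{unscaled}
Let $k$ be odd and $\max_ia_i=1$. For every simple, finite, nonzero eigenvalue $\delta$,
\[
\frac{\kappa_{\T_P}(\delta)}{\kappa_P(\delta)}\le\tau\,(k+1)\Bigl(\rho+\frac{k-1}4\Bigr).
\]
For each odd $k$ there is an example with $\rho=1$ in which the ratio is at least $(k^2-1)/16$.
\end{proposition}

\begin{proof}
Both condition numbers are unchanged when $P(\lambda)$ is replaced by $\lambda^kP(1/\lambda)$ and $\delta$ by $1/\delta$ \cite[Lemmas 2.2 and 5.7]{BDFM}. We may therefore assume $t=|\delta|\le1$. Let $x$ and $y$ be unit right and left eigenvectors, and let $Z_r:=\sum_{i\ge2r}\delta^iA_i$. Let $X$ be the column vector with blocks $X_{2r}=\delta^rx$ and $X_{2r-1}=\delta^{-r}Z_rx$. Let $Y^*$ be the row vector with blocks $\delta^ry^*$ and $\delta^{-r}y^*Z_r$ in the same positions. Direct multiplication gives
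\[
\T_P(\delta)X=0,\qquad Y^*\T_P(\delta)=0,\qquad Y^*\T_P'(\delta)X=y^*P'(\delta)x
\]
(compare \cite[Lemmas 4.1 and 5.6]{BDFM}). The ratio therefore equals $(t\|T_1\|+\|T_0\|)\|X\|\|Y\|/p(t)$. The block structure gives $\|T_0\|,\|T_1\|\le\tau$.

Since $Z_rx=-\sum_{i<2r}\delta^iA_ix$, we have $\|Z_rx\|\le p(t)/2$. Also, $\|Z_rx\|\le(k+1-2r)t^{2r}$. Multiplying these two bounds and summing over $r=1,\dots,m$, we get
\[
\|X\|^2\le(m+1)+\tfrac12m(m+1)p(t).
\]
The same holds for $Y$. The upper bound now follows from $p(t)\ge a_0\ge1/\rho$.

For the example, take the scalar polynomial $\sum_{i>m}\lambda^i-\sum_{i\le m}\lambda^i$ and its simple root $\delta=1$. Here $Z_r=2\min\{r,m+1-r\}$, so $\sum_{r=1}^mZ_r\ge m(m+1)/2$. By the Cauchy--Schwarz inequality, $\|X\|\|Y\|\ge m(m+1)^2/4$. Since $p(1)=2(m+1)$ and $\|T_0\|+\|T_1\|\ge2$, the ratio is at least $m(m+1)/4=(k^2-1)/16$.
\end{proof}

\section{Examples}\label{sec7}

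\begin{example}[An exponential gain over \eqref{old}]
Let $a_i$ be proportional to $\binom ki$. Then $\rho=\binom k{\lfloor k/2\rfloor}$, so the bounds \eqref{old} grow exponentially with $k$. Taking $l=0$ in the definition of $\mu$ gives $\mu(t)\le kt/(1+t)$, and taking $l=k$ gives $\mu(t)\le k/(1+t)$. Hence $\Theta(\{1\})\le k$. By Theorem~\ref{minimax}(a), both ratios are $O(k)$ for the single pencil $\Lg(\lambda)$ with $\gamma=1$.
\end{example}

\begin{example}[The order $k$ is optimal]
The roots of $P(\lambda)=\lambda^k-1$ have $\kappa_P=2/k$, while $\kappa_L\ge2$ for every linearization by Lemma~\ref{lowpencil}. No collection of linearizations therefore gives a ratio smaller than $k$.

Next, let $m=\lfloor k/2\rfloor$, and let only $a_0,a_m,a_k$ be nonzero. They can be chosen so that there are two tropical roots $\alpha_1<\alpha_2$ with any prescribed ratio. At each of these roots, two of the three terms of $p$ are equal and maximal, so $\mu(\alpha_j)\ge m/3$. Hence $\Theta_1\ge\frac13\lfloor k/2\rfloor\sqrt{\alpha_2/\alpha_1}$. The product $k\sqrt{\alpha_q/\alpha_1}$ in Corollary~\ref{cor}(a) is thus of optimal order.
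\end{example}

\begin{example}[A threshold is necessary in Corollary~\ref{cor}(b)]
Let $P(\lambda)=(\lambda+r)(\lambda+1/r)$ with $r>1$, and let $t\in[1/r,r]$. Then $\eta_P(x,t)=1$ for every $x\ne0$. Let $L(\lambda)$ be any linearization, and let $z_+$ and $z_-$ be unit eigenvectors for $-r$ and $-1/r$. Then
\[
\|L(t)z_+\|=(t+r)\|L_1z_+\|\le2\|L_0\|,\qquad\|L(t)z_-\|=(t+1/r)\|L_1z_-\|\le2t\|L_1\| .
\]
One of these two vectors therefore satisfies $\eta_L(z,t)\le2/(1+\chi(t,\gamma_L))$. This is the order of the threshold \eqref{small}. Given $N$ linearizations, some $t\in[1/r,r]$ has $\chi(t,\gamma_L)\ge r^{1/N}$ for all of them. At this point each of them has an approximate eigenpair whose backward error ratio is at least $r^{1/N}/2$, which is unbounded as $r\to\infty$. Thus, even for $k=2$, no fixed number of linearizations gives a bound that depends only on $k$ and holds for all approximate eigenpairs.
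\end{example}

\section{Conclusions}

For prescribed norms of the coefficients, the worst-case loss caused by using $N$ linearizations is $\Theta_N$, up to an absolute constant. Block-diagonal scalings of the block-tridiagonal pencil attain this order for odd and even degrees, and they preserve Hermitian structure. The loss is $O(k\sqrt{\alpha_q/\alpha_1})$ with one pencil and $O(k)$ with one pencil for each tropical root. Neither order can be improved, and the backward error bounds need no assumption on the block structure of computed eigenvectors.

Like those of \cite{BDFM}, these results compare exact condition numbers and backward errors. They do not cover the rounding errors made in forming $\Lg(\lambda)$ or in evaluating \eqref{recover}. They also leave open the problem, raised in \cite{P26,ZS}, of merging the output of several pencils into one list with the correct multiplicities.

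\end{document}
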